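\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exap}{Example}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\title{Two-parameter $p,q$-variation Path Integrals\\ by a Single Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Feng and Zhao on the
existence of $\iint F\,d_{x,y}G$ when $G$ has bounded $p,q$-variation or, more
generally, bounded $\Phi_1,\Psi_1$-variation. We approximate the integrand to
within $2^{-r}$ by a simple function and telescope in the one index $r$. The
finite large jump condition is not needed, and the Riemann sums converge as the
mesh tends to zero, with no prescribed division points. The uniform variation of
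$F$ is understood as in the original proof, through one control function for each
variable. The printed definition is weaker, and we show that with it the statement
is false in general. For every choice of variation functions for which the printed
statement is true, our proof gives it as well.
\end{abstract}

\section{Introduction}

The classical theorem of Young \cite{young1} defines $\int f\,dg$ for continuous
paths of bounded $p$- and $q$-variation with $1/p+1/q>1$, although $g$ need not
generate a measure. Young \cite{young} also constructed double integrals, assuming
that the rectangular increments
\[
\Delta_i\Delta_jG=G(x_i,y_j)-G(x_{i-1},y_j)-G(x_i,y_{j-1})+G(x_{i-1},y_{j-1})
\]
are dominated by a product with one factor for each variable. With a view to
extending It\^o's formula, Feng and Zhao \cite{fz} replaced this product bound by
\begin{equation}\label{G}
M:=\sup_{E\times E'}\sum_{j}\Psi_1\Big(\sum_{i}\Phi_1(|\Delta_i\Delta_jG|)\Big)<\infty .
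\end{equation}
Here $\Phi_1,\Psi_1$ are convex and $E\times E'$ runs over the grid partitions of
$[x',x'']\times[y',y'']$. Their integrand $F$ is continuous, with uniformly bounded
$\Phi$-variation in $x$ and $\Psi$-variation in $y$. Write
$\varphi,\psi,\varphi_1,\psi_1$ for the inverses of $\Phi,\Psi,\Phi_1,\Psi_1$.
Their main theorem \cite[Theorem 3.1]{fz} asserts that $\iint F\,d_{x,y}G$ exists if
\begin{equation}\label{series}
\sum_{m,n\ge1}\varrho\big[\varphi(\tfrac1n)\big]\,\sigma\big[\psi(\tfrac1m)\big]\,
\varphi_1\big[\tfrac1n\psi_1(\tfrac1m)\big]<\infty
\end{equation}
for some nondecreasing $\varrho,\sigma\ge0$ with $\varrho(u)\sigma(u)=u$.
Existence means that, given $\varepsilon>0$, the sum
$\sum F(x_{i-1},y_{j-1})\Delta_i\Delta_jG$ is within $\varepsilon$ of the integral
once $E$ and $E'$ contain suitable finite sets $H$ and $H'$. They also impose a
\emph{finite large jump condition}: for each $\varepsilon>0$, the variation
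(\ref{G}) is less than $\varepsilon$ on every sufficiently thin vertical strip
that avoids a certain finite set of vertical lines, and likewise horizontally.

The proof in \cite{fz}, like that of Ohashi and Simas \cite{os} in Young's
setting, refines the two axes independently. It computes the double differences of
a doubly indexed array of Riemann sums in terms of rectangular increments of $F$.
Further steps in \cite{fz} compare this array with a given partition, remove
boundary terms and localize to strips, which is where the large jump condition is
used. Under other hypotheses, double integrals have been obtained by successive
removal of division points in each variable (Towghi \cite{towghi}, Friz and
Victoir \cite{fv}) and by a multi-parameter sewing lemma (Harang \cite{harang}).

We refine both axes at once, each just far enough for $F$ to vary by at most
$2^{-r}$ along a side of a cell. Two consecutive approximations then differ by a
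small simple function with a known number of cells, whose integral is bounded by
Jensen's inequality. Summing over $r$ completes the proof (Theorem \ref{main}).
No rectangular increment of $F$, boundary term or strip appears, and no earlier
integration theorem is used.

The method is chaining, as in Dudley \cite{dudley}. In one variable, the link
between $p$-variation and uniform approximation is classical (Bergh and Peetre
\cite{bp}), and {\L}ochowski \cite{loch} proved Young's theorem by uniform
approximation at a decreasing sequence of accuracies. Bouafia \cite{bouafia} uses
Haar expansions with one scale index for H\"older integrands in several variables.
The estimate in Lemma \ref{jensen} comes from Step 1 of the proof in \cite{fz} and
is proved again here. The factorization $\varrho(u)\sigma(u)=u$ is Young's. Our
contribution is the observation that a single chain suffices under (\ref{series}).

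One hypothesis needs care. The proof in \cite{fz} uses the uniform variation of
$F$ in the following form: there are nondecreasing real functions $\omega,\chi$
such that, for all $x\le\tilde x$ and $y\le\tilde y$,
\begin{equation}\label{F}
\begin{aligned}
|F(\tilde x,y)-F(x,y)|&\le\varphi\big(\omega(\tilde x)-\omega(x)\big),\\
|F(x,\tilde y)-F(x,y)|&\le\psi\big(\chi(\tilde y)-\chi(y)\big).
\end{aligned}
\end{equation}
Definition 3.1 of \cite{fz}, however, asks only for
\begin{equation}\label{lines}
\begin{aligned}
\sup_y\sup_E\sum_i\Phi\big(|F(x_i,y)-F(x_{i-1},y)|\big)&<\infty,\\
\sup_x\sup_{E'}\sum_j\Psi\big(|F(x,y_j)-F(x,y_{j-1})|\big)&<\infty .
\end{aligned}
\end{equation}
The two conditions are treated there as equivalent. In fact (\ref{F}) is
(\ref{lines}) with $\sup_y$ and $\sup_x$ moved inside the sums, as one sees by
taking for $\omega(x)$ and $\chi(y)$ the resulting variations on $[x',x]$ and
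$[y',y]$. We prove the theorem under (\ref{F}) in Section 2. Section 3 shows that
nothing is lost: for each choice of $\Phi,\Psi,\Phi_1,\Psi_1$, the statement with
(\ref{lines}) either is false or follows from Theorem \ref{main}.

This paper concerns only the deterministic integral. We do not reprove the results
of \cite{fz} on local times and It\^o's formula; see Remark \ref{local}.

\section{Two-parameter path integrals}

Throughout, $\Phi,\Psi,\Phi_1,\Psi_1$ are increasing homeomorphisms of
$[0,\infty)$, and $\Phi_1,\Psi_1$ are convex. A partition $E\times E'$ consists of
points $x'=x_0<\dots<x_N=x''$ and $y'=y_0<\dots<y_{N'}=y''$. Its cells are the
sets $[x_{i-1},x_i)\times[y_{j-1},y_j)$, and its mesh is the longest side of a
cell. We write $\|\cdot\|$ for the supremum norm on $[x',x'')\times[y',y'')$.

\begin{defi}
A function $f$ on $[x',x'')\times[y',y'')$ is simple of size $(n,m)$ if it is
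constant on the cells of a partition with $N\le n$ and $N'\le m$. Its integral is
\[
I(f)=\sum_{i,j}f(x_{i-1},y_{j-1})\,\Delta_i\Delta_jG .
\]
\end{defi}

Rectangular increments add under subdivision. Hence $I(f)$ does not depend on the
partition chosen, and $I$ is linear. Superposing partitions shows that sizes add
when simple functions are added.

A tagged partition $D$ is a partition together with points
$\xi_i\in[x_{i-1},x_i]$ and $\eta_j\in[y_{j-1},y_j]$. Let $F_D$ be the simple
function equal to $F(\xi_i,\eta_j)$ on the cell $(i,j)$. Then $I(F_D)$ is the
Riemann sum $\sum F(\xi_i,\eta_j)\Delta_i\Delta_jG$.

Put $w(n,m)=\varphi_1[\frac1n\psi_1(\frac1m)]$, which decreases in both arguments,
and
\[
n_r=\Big\lfloor\frac1{\Phi(2^{-r})}\Big\rfloor,\qquad
m_r=\Big\lfloor\frac1{\Psi(2^{-r})}\Big\rfloor,\qquad
a_r=2^{-r}\,n_rm_r\,w(n_r,m_r).
\]
Here $r\ge r_0$, with the integer $r_0$ so large that $n_{r_0},m_{r_0}\ge1$. We
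need two elementary inequalities.

\begin{lem}\label{sum}
Condition (\ref{series}) implies $\sum_r a_r<\infty$.
\end{lem}
{\bf Proof}: Let $t_{nm}=\min\{\varphi(\frac1n),\psi(\frac1m)\}$. We have
$n\le n_r$ and $m\le m_r$ exactly when $2^{-r}\le t_{nm}$. Since $w$ decreases,
\[
\sum_ra_r\le\sum_r2^{-r}\sum_{n\le n_r,\ m\le m_r}w(n,m)
\le2\sum_{n,m}t_{nm}\,w(n,m).
\]
Finally, $t_{nm}=\varrho(t_{nm})\sigma(t_{nm})
\le\varrho[\varphi(\frac1n)]\,\sigma[\psi(\frac1m)]$. \hfill$\diamond$

\begin{lem}\label{jensen}
Let $G$ satisfy (\ref{G}), and let $\kappa,n,m$ be positive integers with
$\kappa\ge M$. If $f$ is simple of size $(\kappa n,\kappa m)$, then
$|I(f)|\le\kappa^2nm\,w(n,m)\,\|f\|$.
\end{lem}
{\bf Proof}: Add division points until $N=\kappa n$ and $N'=\kappa m$. Let $A$ be
the mean of the $NN'$ numbers $|\Delta_i\Delta_jG|$. Jensen's inequality, for
$\Phi_1$ and then for $\Psi_1$, gives
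\[
\Psi_1\big(N\Phi_1(A)\big)
\le\Psi_1\Big(\frac1{N'}\sum_j\sum_i\Phi_1(|\Delta_i\Delta_jG|)\Big)
\le\frac M{N'}\le\frac1m .
\]
As $N\ge n$, this yields $A\le w(n,m)$. Now use $|I(f)|\le NN'A\,\|f\|$.
\hfill$\diamond$

\begin{thm}\label{main}
Let $F$ be continuous and satisfy (\ref{F}), and let $G$ satisfy (\ref{G}).
Assume (\ref{series}), or merely $\sum_ra_r<\infty$. Then the limit
\[
\int_{x'}^{x''}\!\!\int_{y'}^{y''}F(x,y)\,d_{x,y}G(x,y)
=\lim_{{\rm mesh}(D)\to0}\ \sum_{i,j}F(\xi_i,\eta_j)\,\Delta_i\Delta_jG
\]
exists over all tagged partitions. In particular, for each $\varepsilon>0$ there
are finite sets $H,H'$ such that the sum is within $\varepsilon$ of the integral
whenever $E\supset H$ and $E'\supset H'$.
\end{thm}
{\bf Proof}: Normalize $\omega(x')=\chi(y')=0$, and fix an integer
$K>\max\{M,\omega(x''),\chi(y'')\}$.

\medskip\noindent
{\bf Step 1}: Fix $D$ and $r\ge r_0$. Group the indices $i$ by the value of
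$\lfloor\omega(\xi_i)/\Phi(2^{-r})\rfloor$. Each group consists of consecutive
indices, and there are at most $K(n_r+1)\le2Kn_r$ groups. By (\ref{F}), if $i$ and
$i'$ are in one group, then $|F(\xi_i,y)-F(\xi_{i'},y)|\le2^{-r}$ for every $y$.
Group the indices $j$ in the same way, using $\chi$ and $\Psi$. In the definition
of $F_D$, replace each $\xi_i$ and each $\eta_j$ by the first tag of its group.
The resulting function $F_{D,r}$ is simple of size $(2Kn_r,2Km_r)$, and
\[
\|F_D-F_{D,r}\|\le2\cdot2^{-r}.
\]

\noindent
{\bf Step 2}: Let $v\ge r_0$, and let $D,\tilde D$ be tagged partitions such that
$f=F_D-F_{\tilde D}$ satisfies $\|f\|\le2^{-v}$. Put
\[
f_v=0,\qquad f_r=F_{D,r}-F_{\tilde D,r}\quad(r>v).
\]
Then $\|f-f_r\|\le4\cdot2^{-r}$ for all $r\ge v$. All these functions are constant
on the cells of the common refinement of $D$ and $\tilde D$, so $I(f_r)\to I(f)$.
For $r>v$, the difference $f_r-f_{r-1}$ has norm at most $12\cdot2^{-r}$. It is a
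signed sum of at most four functions from Step 1, of level $r$ or $r-1$, so it is
simple of size $(8Kn_r,8Km_r)$. Lemma \ref{jensen} with $\kappa=8K$ gives
\begin{equation}\label{cauchy}
|I(F_D)-I(F_{\tilde D})|\le\sum_{r>v}|I(f_r-f_{r-1})|\le768K^2\sum_{r>v}a_r .
\end{equation}
The right side tends to $0$ as $v\to\infty$, by Lemma \ref{sum}. For each $v$,
uniform continuity of $F$ gives $\|F_D-F_{\tilde D}\|\le2^{-v}$ as soon as both
meshes are small. The Riemann sums therefore satisfy the Cauchy criterion. For the
last assertion, let $H\times H'$ be any partition of sufficiently small mesh.
\hfill$\diamond$

\bigskip
Since the tags are arbitrary, the forward and backward integrals agree. This is
\cite[Proposition 3.1]{fz}, without the stronger summability assumed there. The
convergence theorem \cite[Theorem 3.2]{fz} also needs no extra summability.

\begin{thm}
Let $(F,G)$ and $(F^k,G^k)$, $k\ge1$, satisfy the hypotheses of Theorem
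\ref{main} with the same $\Phi,\Psi,\Phi_1,\Psi_1$ and the same bound $K$ on their
variations. If $F^k\to F$ uniformly and $G^k\to G$ pointwise, then
$\iint F^k\,d_{x,y}G^k\to\iint F\,d_{x,y}G$.
\end{thm}
{\bf Proof}: Given $v\ge r_0$, choose $D$ with $\|F_D-F\|<2^{-v}$. Then
$\|F^k_D-F^k\|<2^{-v}$ for large $k$. Letting ${\rm mesh}(\tilde D)\to0$ in
(\ref{cauchy}) shows that each of the corresponding integrals is within
$768K^2\sum_{r>v}a_r$ of its Riemann sum over $D$. These finite sums converge as
$k\to\infty$ to the one for $(F,G)$. Now let $v\to\infty$. \hfill$\diamond$

\begin{rmk}\rm
Take $\Phi(u)=u^{\gamma_1}$, $\Psi(u)=u^{\gamma_2}$, $\Phi_1(u)=u^p$ and
$\Psi_1(u)=u^q$, so that $G$ has bounded $p,q$-variation. Then $a_r$ decays
geometrically when
\[
\gamma_1\Big(1-\frac1p\Big)+\gamma_2\Big(1-\frac1{pq}\Big)<1 .
\]
\end{rmk}

\begin{rmk}\rm
The same proof gives the $d$-parameter version \cite[Theorem 3.3]{fz}, with a
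control as in (\ref{F}) for each variable. In Lemma \ref{sum} one takes the
minimum of $d$ numbers, in Lemma \ref{jensen} one applies Jensen's inequality $d$
times, and in Step 1 one groups the indices on each axis. There is still only one
index $r$, and the constant in (\ref{cauchy}) becomes $6d(8K)^d$.
\end{rmk}

\section{Integrands of bounded variation along lines}

In this section we determine when (\ref{F}) can be replaced by (\ref{lines}).
Nothing here is used in Section 2. Put $\Theta=\Psi_1\circ\Phi_1$, a convex
function vanishing at $0$, and consider the condition
\begin{equation}\label{generic}
\Phi(u)=O(u),\qquad\Psi(u)=O(u),\qquad\Theta(u)=o(u)\qquad\text{as }u\downarrow0 .
\end{equation}
For powers it says that $\gamma_1,\gamma_2\ge1$ and $pq>1$.

\begin{prop}\label{counter}
Assume (\ref{generic}). There are continuous functions $F,G$ on $[0,1]^2$ such
that $F$ satisfies (\ref{lines}), $G$ satisfies (\ref{G}) and the finite large
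jump condition, and the following holds. For all finite $H,H'\subset[0,1]$ and all
$\delta>0$, the sums $\sum F(x_{i-1},y_{j-1})\Delta_i\Delta_jG$ are unbounded over
the partitions of mesh less than $\delta$ with $E\supset H$ and $E'\supset H'$.
\end{prop}
{\bf Proof}: Choose sequences $c_k,h_k\in(0,1]$ tending to $0$ with
\[
\sum_k\Theta(4h_k)<\infty,\qquad\sum_kc_kh_k=\infty .
\]
For instance, pick positive integers $N_l$ with $N_l\Theta(4/N_l)\le2^{-l}$, and
for $l=1,2,\dots$ let the next $N_l$ terms be $h_k=1/N_l$ and $c_k=1/l$. For
$k\ge1$, let $\tau_k$ be the symmetric tent function of height $1$ supported on
$J_k=[2^{-k},2^{1-k}]$. Define
\[
F(x,y)=\sum_kc_k\tau_k(x)\tau_k(y),\qquad G(x,y)=\sum_kh_k\tau_k(x)\tau_k(y).
\]
Both series converge uniformly. On each horizontal or vertical line, $F$ is a
single tent of height at most $1$, so it has total variation at most $2$. By
(\ref{generic}), $F$ satisfies (\ref{lines}).

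Consider a partition of a subrectangle $U\times V$. Let $\alpha_k,\beta_k\le2$ be
the total variations of $\tau_k$ on $U$ and on $V$, and put
$b_{jk}=|\tau_k(y_j)-\tau_k(y_{j-1})|$. Then
\[
\sum_kb_{jk}\le2,\qquad\sum_jb_{jk}\le\beta_k,\qquad
\sum_i|\Delta_i\Delta_jG|\le\sum_kh_k\alpha_kb_{jk}.
\]
The convex function $\Phi_1$ is superadditive. Using this, and then Jensen's
inequality for $\Theta$ with weights $b_{jk}/2$ and the remaining weight at $0$,
we obtain
\[
\sum_j\Psi_1\Big(\sum_i\Phi_1(|\Delta_i\Delta_jG|)\Big)
\le\sum_j\Theta\Big(\sum_kh_k\alpha_kb_{jk}\Big)
\le\sum_k\frac{\beta_k}2\,\Theta(2h_k\alpha_k).
\]
The $k$th term on the right is at most $\Theta(4h_k)$, which proves (\ref{G}).
Moreover $\alpha_k\le2^{k+1}|U|$ and $\beta_k\le2^{k+1}|V|$. By dominated
convergence the right side tends to $0$ with $\min\{|U|,|V|\}$, uniformly in the
position of the rectangle. So the finite large jump condition holds with no
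exceptional lines.

Given $H,H',\delta$, choose $k_0$ so that $2^{-k_0}<\delta$ and $(0,2^{-k_0}]$
contains no point of $H\cup H'$. Fix a partition of $[2^{-k_0},1]$ of mesh less
than $\delta$ that contains the positive points of $H\cup H'$. Form $E_n$ by adding
$0$ and the endpoints and midpoints of $J_k$ for $k_0<k\le n$. On $E_n$ put
\[
s_{kl}=\sum_i\tau_k(x_{i-1})\big(\tau_l(x_i)-\tau_l(x_{i-1})\big).
\]
Only finitely many $s_{kl}$ are nonzero, and $s_{kk}=-1$ for $k_0<k\le n$. The
Riemann sum over $E_n\times E_n$ is therefore
\[
\sum_{k,l}c_kh_l\,s_{kl}^2\ \ge\sum_{k_0<k\le n}c_kh_k ,
\]
which tends to infinity with $n$. \hfill$\diamond$

\begin{exap}\rm
Let $\Phi(u)=\Psi(u)=\Psi_1(u)=u$, $\Phi_1(u)=u^{3/2}$ and
$\varrho(u)=\sigma(u)=\sqrt u$. The series (\ref{series}) is
$\sum(nm)^{-7/6}<\infty$. With $h_k=1/k$ and $c_k=1/\log(k+2)$, the functions
above satisfy every hypothesis of \cite[Theorem 3.1]{fz} read with (\ref{lines}),
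yet the integral does not exist.
\end{exap}

All the remaining cases follow from Section 2.

\begin{prop}
Assume that (\ref{series}) holds and (\ref{generic}) fails. Then the conclusion of
Theorem \ref{main} holds for every continuous $F$ satisfying (\ref{lines}) and
every $G$ satisfying (\ref{G}).
\end{prop}
{\bf Proof}: Suppose $\Phi(u)/u$ is unbounded near $0$. A continuous function with
an increment of size $z>0$ has $\lfloor z/u\rfloor$ successive increments of size
$u$. Its $\Phi$-variation is thus at least
$\sup_u\lfloor z/u\rfloor\Phi(u)=\infty$. Hence $F$ depends on $y$ only, and
(\ref{F}) holds with $\omega=0$ and with $\chi(y)$ the $\Psi$-variation of $F$ on
$[y',y]$. The case where $\Psi(u)/u$ is unbounded near $0$ is symmetric.

Otherwise $\Theta(u)/u$ has a positive limit at $0$. This limit is the product of
the limits of $\Phi_1(u)/u$ and $\Psi_1(u)/u$, so both are positive. By convexity
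$\varphi_1(u),\psi_1(u)\le Cu$ for some $C$, and then $a_r\le C^22^{-r}$ whatever
$\Phi$ and $\Psi$ may be. We may therefore choose them anew. Let $\mu$ be the
modulus of continuity of $F$ and take $\varphi(u)=\psi(u)=u+\mu(u)$. Then
(\ref{F}) holds with $\omega(x)=x$ and $\chi(y)=y$, and Theorem \ref{main}
applies. \hfill$\diamond$

\begin{rmk}\label{local}\rm
In \cite[Section 4]{fz} the integrand is a local time $L_s^x$, with ordinary
variation in the time variable. Brownian local time does not satisfy (\ref{F})
with this choice. Indeed $\int(L_t^x-L_s^x)\,dx=c(t-s)$, where $c>0$ depends on the
normalization, and the integrand vanishes outside the range of the path $B$ on
$[s,t]$. For a partition $(s_j)$ of $[0,1]$ this gives
\[
\sum_j\sup_x\big(L_{s_j}^x-L_{s_{j-1}}^x\big)
\ge\frac{c}{\max_j\operatorname{osc}(B;[s_{j-1},s_j])},
\]
which tends to infinity as the mesh tends to $0$. That application therefore needs
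a separate argument, which we do not attempt here.
\end{rmk}

\end{document}
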